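\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\y}{{\boldsymbol y}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\ #3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
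\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Bethe populations in any characteristic and at roots of unity]
{Populations of Bethe Solutions in Arbitrary Characteristic and at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mukhin and Varchenko identified the populations of complex solutions of the XXX Bethe ansatz equations with the flag variety of the Langlands dual group. We extend their theorem to the XXX and XXZ equations over any algebraically closed field and with any step, roots of unity included.

A solution has a unipotent monodromy. If it is trivial, the population is the flag variety over the ring of periodic polynomials. For a shift of finite order this is the semi-infinite flag variety, and the degrees of the polynomials divide it into semi-infinite Bruhat cells. For a shift of infinite order every population is a Springer fiber, and every Springer fiber occurs. In the remaining case the descendants of a solution, modulo complete strings, are the rational points of a twisted Springer fiber.
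\end{abstract}

\maketitle

\section{Introduction}

The Bethe ansatz reduces the diagonalization of the commuting Hamiltonians of a quantum integrable model to a system of algebraic equations. For the XXX model of a simple Lie algebra $\g$ of rank $r$, a solution of the system is encoded by an $r$-tuple of polynomials. Solutions need not be isolated. One polynomial of the tuple can be exchanged for another by solving a discrete Wronskian equation. Iterating this reproduction procedure, one gets a family of tuples called a population.

E.~Mukhin and A.~Varchenko proved in \cite{MV5} that over $\C$ every population is isomorphic to the flag variety $\cB$ of the Langlands dual group $G$, and that the tuples of given degrees form a Bruhat cell. Their theorem rests on two properties of the shift $x\mapsto x+h$ in characteristic zero: every polynomial has the form $f(x+h)-f(x)$, and only constants are periodic. The first property fails for the shift $x\mapsto qx$ of the XXZ model. Both fail in characteristic $p$, and both fail if $q$ is a root of unity.

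In this paper we extend the theorem to all these cases, for every simple $\g$ and with no restriction on $p$ or $q$. The answer depends on the order $N$ of the shift and on a unipotent element attached to the solution, its monodromy. The monodromy is trivial exactly when the reproduction is never obstructed. This always holds in the setting of \cite{MV5}.

\medskip

We prove that a population with trivial monodromy is isomorphic to the variety of solutions of the Pl\"ucker equations of $\cB$ in periodic polynomials. For $N=\infty$ that variety is $\cB$. For $N<\infty$ it is infinite-dimensional. It is the union of Drinfeld's spaces of quasi-maps $\PP^1\to\cB$, which is the polynomial model of the semi-infinite flag variety \cite{FM}. The tuples of given degrees are cut out by Iwahori orbits, and their weights at infinity lie in one regular orbit of the affine Weyl group.

For example, take any solution of the XXX equations in characteristic $p$ whose weight at infinity $\Lambda_\infty$ is such that $\Lambda_\infty+\rho$ is inside the fundamental $p$-alcove. Then the monodromy is trivial. The weights at infinity in the population are the weights $w\cdot\Lambda_\infty-p\beta$, where $w$ is in the Weyl group and $\beta$ is a sum of simple roots. The tuples of such a weight form the product of an affine space of dimension $l(w)$ and the zastava space of degree $\beta$. Solutions of the Bethe equations are dense in that product.

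We also treat non-trivial monodromy. For $N=\infty$ every population is isomorphic to the Springer fiber of its monodromy. For each $q$ which is not a root of unity, the Springer fiber of every unipotent element of $G$ is an XXZ population. For $N<\infty$ and non-trivial monodromy our description is up to periodic factors of the polynomials, the complete strings. Modulo such factors, the descendants of a solution are the points of a form of a Springer fiber over the field of periodic functions. An example shows that this proviso is needed.

The proofs use the discrete Miura opers of \cite{MV5}. We show that the Bethe equations allow one to remove all poles of a Miura oper by a gauge transformation. The population then consists of horizontal polynomial quasi-maps of the resulting oper, and we give a formula that recovers a quasi-map from its tuple.

\medskip

Populations were introduced in \cite{MV1} for the Gaudin model and in \cite{MV2,MV3} for the XXX model. The Gaudin populations were identified with flag varieties in \cite{F,MV4}. The ideas that the Bethe equations express the regularity of an oper, and that a point of a population is a horizontal flag, are taken from these papers and from \cite{MV5}. Springer fibers appear in the theory of differential Miura opers in \cite{FG}.

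For complex $q$ which is not a root of unity, the XXZ equations were related to quasi-polynomials in type $A$ in \cite{LT}, and to Miura $q$-opers in all types in \cite{FKSZ}. Complete strings at roots of unity are well known for $sl_2$, see \cite{FMc,Ba}. The Gaudin equations modulo $p$ were studied in \cite{V}, and were related to Miura opers with nilpotent $p$-curvature in \cite{W}. For recent work on difference equations with a shift of finite order see \cite{TV1,TV2}. To our knowledge, populations have not been described before for a shift of finite order or for non-trivial unipotent monodromy.

For non-simply-laced $\g$ our equations are those of \cite{MV5,FKSZ}, which differ from the equations of \cite{MV3}. The XXX equations have no twist, as in \cite{MV5}. In the XXZ equations the twists are arbitrary integer powers of $q$.

\medskip

Section 2 contains the definition of a population. In Section 3 we remove the poles of a Miura oper. Section 4 is devoted to the monodromy. The isomorphism theorem is proved in Section 5. In Section 6 we study the degrees of the polynomials and the connected components of the set of solutions. Our main results are Theorems \ref{main}, \ref{all}, \ref{cells} and Corollary \ref{alcove}.

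\section{Bethe Equations and Populations}

\subsection{Shifts}
Let $k$ be an algebraically closed field. We consider two cases:
\[
\begin{array}{lllll}
\text{XXX}:&\cR=k[x],&(\si f)(x)=f(x+h),&h\ne0,&\epsilon=1,\\
\text{XXZ}:&\cR=k[x,x^{-1}],&(\si f)(x)=f(qx),&q\ne0,1,&\epsilon=0.
\end{array}
\]
The map $a\mapsto a+h$ or $a\mapsto qa$ of the curve $X=\operatorname{Spec}\cR$ is also denoted by $\si$. Let $N$ be the order of $\si$. For $N=\infty$ we put $N\Z=\{0\}$.

Set $K=k(x)$. Let $\cS\subset\cR$ and $C\subset K$ be the subrings of $\si$-invariants. If $N=\infty$, then $\cS=C=k$. If $N<\infty$, then $C=k(u)$, where
\[
\begin{array}{llll}
\text{XXX}:&u=x^p-h^{p-1}x,&\cS=k[u],&N=p=\operatorname{char}k,\\
\text{XXZ}:&u=x^N,&\cS=k[u,u^{-1}].
\end{array}
\]

Let $\hat K=k((x^{-1}))$, and let $\hat C$ be the closure of $C$ in $\hat K$. The symbol $\deg$ means the degree in $x$. For non-zero $f\in\hat K$ we have
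\begin{equation}\label{deg}
\deg(\si f-f)\le\deg f-\epsilon,\quad\text{with equality if and only if }\deg f\notin N\Z .
\end{equation}
Call $f$ {\it reduced} if $f=0$ or $\deg f\notin N\Z$. Every element of $\hat K$ becomes reduced after subtraction of a suitable element of $\hat C$.

Define a linear map $\tau:\hat K\to\hat K$. In the XXZ case $\tau$ keeps the monomials $x^j$ with $j\in N\Z$ and deletes the others. In the XXX case $\tau=0$ in characteristic zero, and $\tau=(\si-1)^{p-1}=1+\si+\dots+\si^{p-1}$ in characteristic $p$. Then $\tau(\si-1)=0$, $\tau(\cR)\subset\cS$, and
\begin{equation}\label{sum}
\cR\cap(\si-1)\hat K\ =\ \cR\cap\ker\tau\ =\ (\si-1)\cR .
\end{equation}
For XXX in characteristic $p$ this holds because $\cR$ has the $\cS$-basis $1,x,\dots,x^{p-1}$, and $\si-1$ acts on the $k$-span of this basis as one nilpotent Jordan block. The other cases are clear.

Let $\cR_d$ be the span of the monomials $x^j\in\cR$ with $|j|\le d$. The projective space $\PP(\cR)=\bigcup_d\PP(\cR_d)$ is an ind-variety over $k$. A subset of $\PP(\cR)^r$ is closed if its intersection with every $\PP(\cR_d)^r$ is closed. Closed subsets are given the reduced structure.

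\subsection{The Bethe ansatz equations}
Let $\g$ be a complex simple Lie algebra with simple roots $\al_1,\dots,\al_r$, Cartan matrix $a_{i,j}=\langle\al_j,\al_i^\vee\rangle$, Weyl group $W$, and Coxeter number $h_\g$. Fix arbitrary non-zero $T_1,\dots,T_r\in\cR$. For a tuple $\y=(y_1,\dots,y_r)\in\PP(\cR)^r$ put
\[
Q_i=T_i\prod_{m<i}y_m^{-a_{i,m}}\prod_{m>i}(\si y_m)^{-a_{i,m}},\qquad
R_i=\frac{Q_i}{y_i\,\si y_i}.
\]
The tuple is {\it generic} if each $y_i$ is coprime in $\cR$ to $\si y_i$ and to $Q_i$. A generic tuple is a {\it Bethe tuple} if
\begin{equation}\label{bethe}
Q_i\cdot\si^{-1}y_i+\si^{-1}Q_i\cdot\si y_i\equiv0\pmod{y_i},\qquad i=1,\dots,r .
\end{equation}
In a Bethe tuple $y_i$ is also coprime to $\si^{-1}Q_i$. If the roots of $y_i$ in $X$ are simple, then \eqref{bethe} says that each of them satisfies
\[
\frac{Q_i(t)}{Q_i(\si^{-1}t)}\ \frac{y_i(\si^{-1}t)}{y_i(\si t)}=-1 .
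\]
For XXX over $\C$ these are the equations of \cite{MV5} with the special symmetric parameters, to which all symmetric parameters are reduced there. In \cite{MV5} the $T_i$ are built from dominant integral weights $\Lambda_s$, and $\deg T_i=\sum_s\langle\Lambda_s,\al_i^\vee\rangle$. We do not require the roots to be simple.

The {\it weight} of a tuple is the integral weight $\mu(\y)$ of $\g$ given by
\[
\langle\mu(\y),\al_i^\vee\rangle=\deg R_i+\epsilon=\deg T_i+\epsilon-\sum_ja_{i,j}\deg y_j .
\]
In the notation of \cite{MV5} it is $\Lambda_\infty+\rho$. In the XXZ case there is also the {\it weight at zero}, given by $\langle\mu_0(\y),\al_i^\vee\rangle=\operatorname{ord}_{x=0}R_i$.

\subsection{Reproduction}
Put $\Wr(f,g)=f\,\si g-g\,\si f$. A tuple is {\it fertile} if for each $i$ the equation
\begin{equation}\label{wr}
\Wr(y_i,\tilde y_i)=Q_i
\end{equation}
has a solution $\tilde y_i\in\cR$. Whenever \eqref{wr} holds for some $i$, the tuple $(y_1,\dots,\tilde y_i,\dots,y_r)$ is an {\it immediate descendant} of $\y$. This relation is symmetric. A {\it descendant} is obtained by a finite, possibly empty, chain of such steps.

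A tuple is {\it string-free} if no $y_i$ vanishes on a whole $\si$-orbit in $X$. Generic tuples are string-free. For $N=\infty$ all tuples are string-free.

Let $\y$ be a Bethe tuple. Let $P^\circ_\y$ be the set of descendants reached from $\y$ by chains of string-free tuples. The {\it population} $P_\y$ is the closure of $P^\circ_\y$ in $\PP(\cR)^r$. For $N=\infty$ we will see that $P_\y^\circ$ is closed. So for XXX over $\C$ this is the population of \cite{MV5}.

\medskip
{\bf Example.} Let $\g=sl_2$, $T_1=1$, $y_1=1$ in the XXX case. Then $P_\y=\PP(\cS+\cS x)$. This is $\PP^1$ in characteristic zero, and an infinite-dimensional projective space in characteristic $p$.

\section{Discrete Opers with Polynomial Coefficients}

\subsection{The dual group}
Let $G$ be the simply connected simple algebraic group over $k$ whose roots are the coroots of $\g$. The letter $\ga$ denotes a root of $G$, and $x_\ga$ is its root subgroup. Let $B_\pm=HU_\pm$ be opposite Borel subgroups, and let $\cB=G/B_-$. Let $\phi_i:SL_2\to G$ correspond to the simple root $\al_i^\vee$ of $G$. Put
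\[
e_i(c)=\phi_i\smat1c01,\quad f_i(c)=\phi_i\smat10c1,\quad
c^{H_i}=\phi_i\smat c00{c^{-1}},\quad \dot s_i=\phi_i\smat01{-1}0 .
\]
We have $c^{H_j}e_i(b)c^{-H_j}=e_i(c^{a_{i,j}}b)$, and $e_i$ commutes with $f_j$ for $i\ne j$. A representative of $w\in W$ in $G(k)$ is denoted by $\dot w$.

Write elements of $U_-$ as $n=\prod_{\ga>0}x_{-\ga}(n_\ga)$ in a fixed order, with $x_{-\al_i^\vee}=f_i$. Give the coordinate $n_\ga$ the weight $\ga$. Then
\begin{equation}\label{mult}
(nn')_\ga=n_\ga+n'_\ga+\theta_\ga(n,n'),
\end{equation}
where $\theta_\ga$ is a homogeneous polynomial of weight $\ga$, each monomial of which involves both $n$ and $n'$. Let $U^{(m)}\subset U_-$ be the subgroup on which the coordinates of height less than $m$ vanish. It is central modulo $U^{(m+1)}$.

Let $\varpi_i$ be the fundamental weights of $G$. Let $L_i$ be the Weyl module with lowest weight $-\varpi_i$ and lowest weight vector $v_i$. Put $v_i'=\dot s_iv_i$. The group $\phi_i(SL_2)$ acts on the basis $v_i',v_i$ by the standard representation, and fixes $v_j$ for $j\ne i$. Let $\xi_i:L_i\to k$ be the coefficient of $v_i$ in the weight decomposition. It is $U_+$-invariant. The vectors $v_i$ define a closed embedding $\cB\subset\prod_i\PP(L_i)$, and the open cell $U_+B_-/B_-$ is the set where all $\xi_i$ are non-zero.

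\subsection{Quasi-maps}
Let $D$ be $\cR$ or $\cS$, and let $F$ be its field of fractions. Define the closed subset
\[
\cQ(D)\subset\prod_i\PP(L_i\otimes D)
\]
as the set of $\psi=(\psi_1,\dots,\psi_r)$ such that the lines $F\psi_i$ form a point of $\cB(F)$. The projective spaces are taken over $k$. We call $\psi$ a {\it quasi-map}. It is {\it primitive} if the coordinates of each $\psi_i$ are coprime in $D$.

Thus $\cQ(k)=\cB$. The points of $\cQ(k[u])$ with $\deg_u\psi_i\le\beta_i$ form Drinfeld's space of quasi-maps $\PP^1\to\cB$ of degree $\beta=\sum_i\beta_i\al_i$, see \cite{FM}.

\begin{lemma}\label{euclid}
Every element of $SL_2(D)$ is a product of matrices $\smat01{-1}c$, $c\in D$. Every point of $\cQ(D)$ has the form $\psi_i=c_igv_i$, where $c_i\in D\setminus0$ and $g$ is a product of elements $f_j(c)\dot s_j$, $c\in D$.
\end{lemma}

\begin{proof}
The ring $D$ is Euclidean. This gives the first claim, and shows that $SL_2(D)$ is transitive on $\PP^1(F)$. So the flags in relative position $s_j$ to $gB_-$ have the form $g\phi_j(s)B_-$ with $s\in SL_2(D)$. By the Bruhat decomposition every point of $\cB(F)$ is $gB_-$ with $g$ as stated. Then $\psi_i=c_igv_i$ with $c_i\in F$, and $c_i\in D$ because the coordinates of $gv_i$ are coprime.
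\end{proof}

\subsection{Miura d-opers}
Let $\cK$ be $K$, $\hat K$, or $K[\varepsilon]/(\varepsilon^2)$ with $\si\varepsilon=\varepsilon$. Put
\[
w_c=s_1\cdots s_r,\qquad \dot w_T=\prod_{i=1}^r\phi_i\smat0{-T_i^{-1}}{T_i}0 .
\]
Products over $i$ are taken in increasing order. By a {\it d-oper} we mean an operator $\si-A$, where $A$ is a $\cK$-point of the variety $U_+\dot w_TU_+$. We refer to $A$ itself as a d-oper. The d-opers $A$ and $\si(n)^{-1}An$, $n\in U_+(\cK)$, are {\it gauge equivalent}. Since $s_1\cdots s_r$ is reduced, $\prod_i\phi_i(B_i)$ is a d-oper whenever the lower left entry of each $B_i\in SL_2(\cK)$ is $T_i$.

For invertible $y_1,\dots,y_r\in\cK$ put $\y^H=\prod_iy_i^{H_i}$. The {\it Miura d-oper} of \cite{MV5} is
\[
V_\y=\si(\y^{-H})\,\bar V_\y\,\y^H,\qquad\bar V_\y=f_1(R_1)\cdots f_r(R_r).
\]
For any matrices $\smat{a_i}{b_i}{c_i}{d_i}\in SL_2(\cK)$ we have
\begin{equation}\label{torus}
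\si(\y^{-H})\prod_i\phi_i\mat{a_i}{b_i}{c_i}{d_i}\y^H
=\prod_i\phi_i\mat{a_i/\eta_i}{b_iR_i/T_i}{c_iT_i/R_i}{d_i\eta_i},\qquad\eta_i=\frac{\si y_i}{y_i}.
\end{equation}
To see this, insert $t_i^{-1}t_i$ after the $i$-th factor, where $t_i=\prod_{m\le i}y_m^{-H_m}\prod_{m>i}(\si y_m)^{-H_m}$. In particular,
\begin{equation}\label{miura}
V_\y=\prod_i\phi_i\mat{\eta_i^{-1}}0{T_i}{\eta_i}
\end{equation}
is a d-oper. It does not change if the $y_i$ are multiplied by elements of $C^*$.

Part (i) of the next lemma is known over a field, cf.\ \cite{FKSZ}. Part (ii) is a variant of the difference version of Steinberg's cross-section, cf.\ \cite{SS,HL}.

\begin{lemma}\label{gauge}
${}$
\begin{enumerate}
\item[(i)] A d-oper lying in $B_-(\cK)$ is determined by its image in $H(\cK)$.
\item[(ii)] There is a morphism $\nu:(B_+w_cB_+)^{h_\g}\to U_+$ over $k$ such that the element $\nu[A]=\nu(\si^{h_\g-1}A,\dots,\si A,A)$ satisfies
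\[
\nu[\si(n)^{-1}An]=\nu[A]\,n
\]
for all d-opers $A$ and all $n\in U_+(\cK)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(b,n)\mapsto\prod_i\phi_i\smat{b_i}{-T_i^{-1}}{T_i}0\cdot n$ is an isomorphism of $\mathbb A^r\times U_+$ onto $U_+\dot w_TU_+$. Apply this product to a highest weight vector of weight $\varpi_i$. The coefficient of that vector in the result is $b_i$. Hence two d-opers $A,A'\in B_-(\cK)$ with the same image in $H(\cK)$ have the same $b$. Then $A^{-1}A'\in U_+(\cK)\cap B_-(\cK)=\{1\}$. This proves (i).

To a word $(i_1,\dots,i_m)$ assign the variety $B_+s_{i_1}B_+\times^{B_+}\dots\times^{B_+}B_+s_{i_m}B_+$. If the word is reduced, multiplication maps this variety isomorphically onto a double coset. So words related by braid moves give $B_+\times B_+$-equivariantly isomorphic varieties. In the positive braid monoid the $h_\g$-th power of $w_c$ is the square of the longest element $w_0$, see \cite{BS}. We obtain morphisms
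\[
(B_+w_cB_+)^{h_\g}\to B_+w_0B_+\times^{B_+}B_+w_0B_+\to B_+\backslash B_+w_0B_+\cong U_+,
\]
the second of which is the projection to the last factor. Their composition has the required property.
\end{proof}

\begin{corollary}\label{inverse}
Let $A$ be a d-oper. Suppose that vectors $\psi_i\in L_i\otimes\cK$ define a point of $\cB(\cK)$, that $\si\psi_i=A\psi_i$, and that the elements $y_i=\xi_i(\psi_i)$ are invertible. Then $\psi_i=y_inv_i$ for a unique $n\in U_+(\cK)$, we have $\si(n)^{-1}An=V_\y$, and
\begin{equation}\label{inv}
\psi_i=y_i\ \nu[A]^{-1}\,\nu[V_\y]\,v_i .
\end{equation}
\end{corollary}

\begin{proof}
The point lies in the open cell, which gives $n$. The d-oper $\si(n)^{-1}An$ multiplies each $v_i$ by $\eta_i$, and so does $V_\y$. They are equal by part (i) of the lemma. Part (ii) gives $n=\nu[A]^{-1}\nu[V_\y]$.
\end{proof}

By \eqref{miura}, the matrix entries of $\nu[V_\y]$ are fixed Laurent polynomials in finitely many shifts of the $\eta_i$ and $T_i$.

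\subsection{Removing the poles}

\begin{theorem}\label{poles}
Let $\y$ be a Bethe tuple. There is $n\in U_+(K)$ with the following properties.
\begin{enumerate}
\item[(i)] The d-oper $A=\si(n)V_\y n^{-1}$ lies in $G(\cR)$. If no $T_i$ vanishes at $a\in X$, then $A(a)\in B_+w_cB_+$.
\item[(ii)] The vectors $y_inv_i$ form a primitive point of $\cQ(\cR)$.
\end{enumerate}
\end{theorem}

We call $A$ a {\it polynomial form} of $V_\y$.

\begin{proof}
Choose $\pi_i\in\cR$ with $\pi_iQ_i\equiv\si y_i$ modulo $y_i$. Then $\pi_i$ is coprime to $y_i$. Equation \eqref{bethe} gives $\si^{-1}y_i+\pi_i\,\si^{-1}Q_i\equiv0$ modulo $y_i$. Thus
\begin{equation}\label{div}
y_i\mid\si y_i-\pi_iQ_i,\qquad\si y_i\mid y_i+Q_i\,\si\pi_i .
\end{equation}
Put
\[
n_i=\y^{-H}e_i(\pi_iy_i)\,\y^H=e_i\Big(\frac{\pi_i}{y_i}\prod_{j\ne i}y_j^{-a_{i,j}}\Big).
\]
For $a\in X$ let $\cO_a$ be the local ring, and let $J(a)=\{i:y_i(a)=0\}$. Since $\y$ is generic, no two elements of $J(a)$ are adjacent in the Dynkin diagram. So the factors of $n_{(a)}=\prod_{i\in J(a)}n_i$ commute.

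There is $n\in U_+(K)$ such that $n\in U_+(\cO_a)\,n_{(a)}$ for all $a\in X$. Indeed, $n_{(a)}=1$ for almost all $a$, and the map $K\to\bigoplus_aK/\cO_a$ is surjective by partial fractions. So $n$ can be constructed by induction on the height of the roots.

Fix $a$, and put $J=J(a)$, $J'=J(\si a)$. By genericity $J$ and $J'$ are disjoint, and $i\in J$ is not adjacent to $m\in J'$ if $i<m$. Hence in the product
\[
\prod_{m\in J'}e_m(\si(\pi_my_m))\cdot f_1(R_1)\cdots f_r(R_r)\cdot\prod_{i\in J}e_i(-\pi_iy_i)
\]
each factor $e_j$ can be moved next to $f_j(R_j)$. By \eqref{torus}, we get $\si(n_{(\si a)})V_\y n_{(a)}^{-1}=\prod_i\phi_i(B_i)$. Here $B_i$ is the matrix in \eqref{miura} if $i\notin J\cup J'$, and
\[
B_i=\mat{\dfrac{y_i}{\si y_i}}{-\dfrac{\pi_iQ_i}{T_i\,\si y_i}}{T_i}{\dfrac{\si y_i-\pi_iQ_i}{y_i}}\ \ (i\in J),\qquad
B_i=\mat{\dfrac{y_i+Q_i\,\si\pi_i}{\si y_i}}{\dfrac{Q_i\,\si\pi_i}{T_i\,y_i}}{T_i}{\dfrac{\si y_i}{y_i}}\ \ (i\in J').
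\]
All $B_i$ are regular at $a$, by \eqref{div} and because $T_i$ divides $Q_i$. The element $A$ differs from $\prod_i\phi_i(B_i)$ by left and right factors from $U_+(\cO_a)$. This proves (i).

The vector $y_in_{(a)}v_i$ equals $y_iv_i$ if $i\notin J$, and equals $y_iv_i+\pi_i\prod_{j\ne i}y_j^{-a_{i,j}}v_i'$ if $i\in J$. In both cases it is regular and non-zero at $a$. This proves (ii).
\end{proof}

\section{Solutions of Difference Equations and Monodromy}

From now on $\y$ is a Bethe tuple, $\mu=\mu(\y)$, and $A$ is a polynomial form of $V_\y$. The variety of {\it horizontal quasi-maps} is
\[
\cQ_A=\{\psi\in\cQ(\cR)\ :\ \si\psi_i=A\psi_i\ \text{ for all }i\}.
\]

\subsection{Frames}
A {\it frame} is an element $g\in G(\cR)$ such that
\[
Z(g)=\si(g)^{-1}Ag
\]
lies in $U_-(\cR)$. Equivalently, the quasi-map $(gv_i)$ is horizontal. Let $z_i$ be the coordinate of $Z(g)$ at the root $\al_i^\vee$. Put
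\[
y_i(g)=\xi_i(gv_i),\qquad\tilde y_i(g)=\xi_i(gv_i'),\qquad \y(g)=(y_1(g),\dots,y_r(g)).
\]
The quasi-map of Theorem \ref{poles}(ii) is horizontal and primitive. By Lemma \ref{euclid}, there is therefore a frame $g_0$ with $\y(g_0)=\y$.

If $n\in U_-(\cR)$, then $gn$ is a frame with the same tuple as $g$. If $n\in U^{(m)}(\cR)$, the coordinates of $Z$ of height less than $m$ do not change, and
\begin{equation}\label{step}
Z(gn)_\ga=Z(g)_\ga-(\si-1)n_\ga\qquad\text{for }\hgt\ga=m .
\end{equation}

Suppose that all $y_i(g)$ are non-zero. Then $g=n\,\y(g)^{-H}\bar Y$ with $n\in U_+(K)$ and $\bar Y\in U_-(K)$. By Corollary \ref{inverse},
\begin{equation}\label{bar}
\si(\bar Y)\,Z(g)=\bar V_{\y(g)}\,\bar Y .
\end{equation}
The coordinate of $\bar Y$ at $\al_i^\vee$ is $\tilde y_i(g)/y_i(g)$. So for the tuple $\y(g)$ we get
\begin{equation}\label{qq}
\Wr(y_i,\tilde y_i)=Q_i-z_i\,y_i\,\si y_i .
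\end{equation}
The same computation applies to $g\in G(\hat K)$ with $Z(g)\in U_-(\hat K)$.

\begin{lemma}\label{moves}
Let $g$ be a frame with all $y_j(g)\ne0$.
\begin{enumerate}
\item[(i)] Let $z_i=0$ and $s\in SL_2(\cS)$. Then $g\phi_i(s)$ is a frame with $z_i=0$. Its tuple is obtained by replacing $y_i$ with $s_{12}\tilde y_i+s_{22}y_i$, and is a descendant of $\y(g)$.
\item[(ii)] Suppose that equation \eqref{wr} for $\y(g)$ has a solution in $K$. Then we can make $z_i=0$ by replacing $g$ with $gf_i(c)$, $c\in\cR$. After that the solutions in $K$ form the set $\tilde y_i+Cy_i$. If $\y(g)$ is string-free, the solutions in $\cR$ form the set $\tilde y_i+\cS y_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup of $U_-$ given by $z_i=0$ is normalized by $\phi_i(SL_2)$. So $g\phi_i(s)$ is a frame with $z_i=0$. For $s=\smat01{-1}c$ the new polynomial $\tilde y_i+cy_i$ solves \eqref{wr}, by \eqref{qq}. Now (i) follows from Lemma \ref{euclid}.

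If $f$ solves \eqref{wr}, then $z_i=(\si-1)\big((f-\tilde y_i)/y_i\big)$ by \eqref{qq}. The first claim of (ii) follows from \eqref{sum} and \eqref{step}. For $z_i=0$ the same formula gives $f=\tilde y_i+cy_i$ with $c\in C$. The poles of $c$ in $X$ form whole orbits. So $cy_i\in\cR$ implies $c\in\cS$ if the tuple is string-free.
\end{proof}

Consider the bijection $\Phi(b)=A^{-1}\si(b)$ of $\cB(K)$. Its fixed points will be called {\it horizontal flags}.

\begin{proposition}\label{gallery}
Every horizontal flag is $gB_-$ for a frame $g$ such that $\y(g)$ is a descendant of $\y$. Every $\psi\in\cQ_A$ has the form $\psi_i=c_igv_i$ with such a frame $g$ and $c_i\in\cS\setminus0$. In particular, $\xi_i(\psi_i)\ne0$.
\end{proposition}

\begin{proof}
Let $b$ be a horizontal flag. Choose a reduced word for the relative position of $g_0B_-$ and $b$. There is exactly one gallery of that type from $g_0B_-$ to $b$. The map $\Phi$ preserves relative positions and fixes both ends, so it fixes every flag of the gallery.

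We move along the gallery. Suppose that one of its flags is $gB_-$ with $g$ as required. The next flag is $gf_i(c)\dot s_iB_-$ for some $i$ and some $c\in K$. It is horizontal, which means that $\si c-c=z_i$. By \eqref{sum} and \eqref{step} we may change $g$ within $gU_-(\cR)$ so that $z_i=0$. Then $c\in C$. So the next flag is $g\phi_i(s)B_-$ with $s\in SL_2(\cS)$, and Lemma \ref{moves}(i) applies.

The flag of $\psi\in\cQ_A$ is horizontal, so $\psi_i=c_igv_i$ with $c_i\in\cR$. Both $\psi_i$ and $gv_i$ are horizontal, so $c_i\in\cS$.
\end{proof}

We obtain a morphism
\[
\xi:\cQ_A\to\PP(\cR)^r,\qquad\psi\mapsto(\xi_1(\psi_1),\dots,\xi_r(\psi_r)).
\]

\begin{lemma}\label{generic}
${}$
\begin{enumerate}
\item[(i)] Every generic tuple in $\xi(\cQ_A)$ is the tuple of a frame, and is a Bethe tuple.
\item[(ii)] In Lemma \ref{moves}(i), let $\y(g)$ be generic, and let the new polynomial $y_i'$ be coprime to $Q_i\cdot\si^{-1}Q_i$. Then the new tuple is a Bethe tuple.
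\end{enumerate}
\end{lemma}

\begin{proof}
A generic tuple is string-free. So the $c_i$ of Proposition \ref{gallery} are units, and they can be absorbed in $g$. Reducing \eqref{qq} and its shift modulo $y_i$, we get $Q_i\equiv-\tilde y_i\,\si y_i$ and $\si^{-1}Q_i\equiv\tilde y_i\,\si^{-1}y_i$. This gives \eqref{bethe}.

In (ii), a common zero of $y_i'$ and $\si y_i'$ would be a zero of $Q_i$, by \eqref{qq}. Let $m$ be adjacent to $i$. If $m>i$, then $y_m$ divides $\si^{-1}Q_i$, and so is coprime to $y_i'$. If $m<i$, then $y_m$ divides $Q_i$, and so is coprime to $\si y_i'$. Hence the new tuple is generic.
\end{proof}

In particular, for every $d\ge0$ the polynomial $\tilde y_i+cy_i$ gives a Bethe tuple for all $c$ in a dense open subset of $\cS\cap\cR_d$.

\subsection{Trivial monodromy}
For $N<\infty$ the {\it monodromy} of $\y$ is
\[
M=\si^{N-1}(A)\cdots\si(A)\,A\ \in\ G(\cR).
\]
It is conjugate to the same product formed from $Z(g_0)$, so it is unipotent. For $N=\infty$ the space $\cR$ equals $(\si-1)\cR$ in the XXX case and $k\oplus(\si-1)\cR$ in the XXZ case. By \eqref{step} and induction on height, there is then a frame $g\in g_0U_-(\cR)$ with $Z(g)\in U_-(k)$. We call this constant element the {\it monodromy} and denote it by $M$ as well. In the XXX case we take $M=1$.

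\begin{theorem}\label{trivial}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] All tuples of $P^\circ_\y$ are fertile.
\item[(ii)] The equation $\si Y=V_\y Y$ has a solution in $G(K)$.
\item[(iii)] There is a frame $Y$ with $\y(Y)=\y$ and $Z(Y)=1$.
\item[(iv)] $M=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (ii) we may replace $V_\y$ by $A$, or by $Z(g)$ for any frame $g$.

Assume (i). By Lemmas \ref{moves} and \ref{generic} we can reproduce along a reduced word of $w_0$, staying among Bethe tuples. We arrive at a horizontal flag $g_0n\dot w_0B_-$ with $n\in U_-(K)$. Horizontality means that $\si n=Z(g_0)n$. This gives (ii).

To prove (iii), it suffices by \eqref{sum} and \eqref{step} to show the following: if $g\in g_0U_-(\cR)$ and $Z=Z(g)\in U^{(m)}(\cR)$, then $\tau(Z_\ga)=0$ for $\hgt\ga=m$.

Assume (ii), and let $\si Y=ZY$. The vectors $Y^{-1}v_i$ are $\si$-invariant, so they equal $g'v_i$ for some $g'\in G(C)$. Replacing $Y$ with $Yg'$ we get $Y\in U_-(K)$. Then $Z_\ga=(\si-1)Y_\ga$ for $\hgt\ga=m$, by \eqref{mult}. This gives (iii).

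Assume (iv). For $N=\infty$ condition (iii) is immediate. For $N<\infty$ we get $\sum_{j=0}^{N-1}\si^jZ_\ga=0$ for $\hgt\ga=m$. The operator $\sum_j\si^j$ is a non-zero multiple of $\tau$, so (iii) holds.

Assume (iii). By Lemma \ref{moves} and induction, every tuple of $P^\circ_\y$ is $\y(Yg)$ with $g\in G(\cS)$. Since $Z(Yg)=1$, we get (i) from \eqref{qq}. For $N<\infty$ we have $M=\si^N(Y)Y^{-1}=1$. For XXZ with $N=\infty$ we have $\si Y'=MY'$ for some $Y'\in U_-(\cR)$. The coordinates of $M$ of least height are then constants in $(\si-1)\cR$, so $M=1$.
\end{proof}

\subsection{A criterion in terms of weights}

\begin{lemma}\label{local}
Let $g=n\,\y^{-H}\bar Y$ be a frame with tuple $\y$ and with $Z=Z(g)\in U^{(m)}(\cR)$. There is $n_\infty\in U_-(\hat C)$ such that
\[
\deg(\bar Yn_\infty)_\ga\le\langle\mu,\ga\rangle\qquad\text{for }\hgt\ga<m .
\]
For $\hgt\ga=m$ we have $\tau(Z_\ga)=\tau(\vartheta_\ga)$ for some $\vartheta_\ga\in\hat K$ with $\deg\vartheta_\ga\le\langle\mu,\ga\rangle-\epsilon$.
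\end{lemma}

\begin{proof}
By \eqref{mult} and induction on height, we can choose $n_\infty$ so that all coordinates of $Y'=\bar Yn_\infty$ are reduced. By \eqref{bar}, $\si(Y')Z'=\bar V_\y Y'$ with $Z'=n_\infty^{-1}Zn_\infty$. The elements $Z$ and $Z'$ agree modulo $U^{(m+1)}$. So for $\hgt\ga\le m$ we have
\[
(\si-1)Y'_\ga+Z_\ga=\vartheta_\ga,\qquad\text{where }\ \vartheta_\ga=(\bar V_\y)_\ga+\theta_\ga(\bar V_\y,Y').
\]
Give $R_i$ the weight $\al_i^\vee$. Then $\vartheta_\ga$ is a homogeneous polynomial of weight $\ga$ in the $R_i$ and the lower coordinates of $Y'$. Each of its monomials contains some $R_i$, and $\deg R_i=\langle\mu,\al_i^\vee\rangle-\epsilon$. So the bounds for the lower coordinates imply $\deg\vartheta_\ga\le\langle\mu,\ga\rangle-\epsilon$. If $\hgt\ga<m$, then $Z_\ga=0$, and \eqref{deg} gives the bound for the reduced element $Y'_\ga$. The lemma follows by induction.
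\end{proof}

\begin{theorem}\label{criterion}
The monodromy of a Bethe tuple $\y$ is trivial in each of the following cases:
\begin{enumerate}
\item[(i)] XXX in characteristic zero;
\item[(ii)] XXX in characteristic $p$, if $\langle\mu,\ga\rangle<p$ for all $\ga>0$;
\item[(iii)] XXZ, if there are no $\ga>0$ and $j\in N\Z$ with $\langle\mu_0(\y),\ga\rangle\le j\le\langle\mu,\ga\rangle$.
\end{enumerate}
\end{theorem}

\begin{proof}
As above, we must show that the element $\tau(Z_\ga)\in\cS$ of Lemma \ref{local} vanishes. In case (i), $\tau=0$. In case (ii), $\deg\vartheta_\ga\le p-2$, and $\tau$ lowers the degree by at least $p-1$. In case (iii) the exponents of $\tau(Z_\ga)$ lie in $N\Z$ and are at most $\langle\mu,\ga\rangle$. The substitution $x\mapsto x^{-1}$, $q\mapsto q^{-1}$ replaces $\mu$ with $-\mu_0(\y)$. So the same lemma shows that these exponents are at least $\langle\mu_0(\y),\ga\rangle$.
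\end{proof}

\section{Populations, Quasi-maps and Springer Fibers}

\subsection{The isomorphism theorem}
For a unipotent element $M$, the {\it Springer fiber} $\cB^M$ is the variety of flags fixed by $M$.

\begin{theorem}\label{main}
Let $\y$ be a Bethe tuple of the XXX or XXZ equations over $k$, with monodromy $M$.
\begin{enumerate}
\item[(i)] The map $\xi:\cQ_A\to\PP(\cR)^r$ is a closed embedding of ind-varieties, and its image contains $P_\y$.
\item[(ii)] If $M=1$, then $P_\y=\xi(\cQ_A)$. For $Y$ as in Theorem \ref{trivial}(iii), the map
\[
\cQ(\cS)\to P_\y,\qquad\psi\mapsto\xi(Y\psi),
\]
is an isomorphism. Bethe tuples are dense in $P_\y$.
\item[(iii)] If $N=\infty$, then $P^\circ_\y=P_\y=\xi(\cQ_A)$, and this variety is isomorphic to $\cB^M$.
\item[(iv)] Let $N<\infty$. Consider the descendants of $\y$ up to multiplication of their entries by elements of $C^*$. These classes are in bijection with the $C$-points of a $C$-form of the $K$-variety $\cB^M$.
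\end{enumerate}
\end{theorem}

For XXX over $\C$ we have $M=1$ and $\cQ(\cS)=\cB$, and we recover the theorem of \cite{MV5}.

\begin{proof}
(i) Formula \eqref{inv} over $K$ shows that $\xi$ is injective. Let $\psi+\varepsilon\psi'$ be a tangent vector killed by $\xi$. After rescaling its components we have $\xi_i(\psi_i')=0$ for all $i$. Formula \eqref{inv} over $K[\varepsilon]/(\varepsilon^2)$ then gives $\psi'=0$.

The functions $\eta_i$ have order zero at $\infty$, and in the XXZ case also at $0$. So the poles of $\nu[A]^{-1}\nu[V_{\y'}]$ at these points have order bounded independently of the tuple $\y'$. By \eqref{inv}, the preimage of $\PP(\cR_d)^r$ lies in some $\prod_i\PP(L_i\otimes\cR_{d'})$, and is a projective variety. An injective morphism from a projective variety which is injective on tangent spaces is a closed embedding. Hence $\xi$ is a closed embedding.

By Lemma \ref{moves} and induction, each tuple of $P_\y^\circ$ is the tuple of a frame. So the image of $\xi$ contains $P^\circ_\y$ and its closure.

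(ii) Multiplication by $Y$ is an isomorphism $\cQ(\cS)\to\cQ_A$. Let $\Omega\subset\cQ(\cS)$ be the closure of the set of points corresponding to Bethe tuples of $P^\circ_\y$. By (i), it suffices to show that $\Omega=\cQ(\cS)$.

Fix a word $(i_1,\dots,i_m)$ and $d\ge0$. Consider the morphism
\[
(\cS\cap\cR_d)^m\to\cQ(\cS),\qquad
(c_1,\dots,c_m)\mapsto\big(f_{i_1}(c_1)\dot s_{i_1}\cdots f_{i_m}(c_m)\dot s_{i_m}v_i\big)_{i=1}^r .
\]
If the first $j-1$ reproductions give Bethe tuples, then by Lemma \ref{generic} so does the $j$-th, for $c_j$ in a dense open set. So a dense set of parameters is mapped to $\Omega$, and the whole image lies in $\Omega$. In view of Lemma \ref{euclid}, it remains to show that $\Omega$ is preserved by the multiplication of one component $\psi_i$ by $c\in\cS\setminus0$.

This operation is continuous. So it is enough to apply it to a point $(gv_j)$ of one of the above images, since such points are dense in $\Omega$. For $t\in k^*$ the element $g\,\phi_i\smat0t{-1/t}c$ gives a point of $\Omega$. Its $i$-th component is $g(cv_i+tv_i')$, and the others are $gv_j$. Letting $t\to0$ we obtain the required point.

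(iii) Here $\cS=k$ and all tuples are string-free. So $\xi(\cQ_A)\subset P^\circ_\y$ by Proposition \ref{gallery}, and the three sets coincide. In the XXX case $M=1$ and (ii) applies. In the XXZ case a frame $g$ with $Z(g)=M$ identifies $\cQ_A$ with the variety of quasi-maps satisfying $\psi_i(qx)=M\psi_i(x)$. A non-zero coefficient of $x^j$ in $\psi_i$ is an eigenvector of $M$ with eigenvalue $q^j$. Since $M$ is unipotent, $j=0$. So this variety is $\cB^M$.

(iv) The semilinear automorphism $\Phi$ of $\cB_K$ satisfies $\Phi^N=M^{-1}$. It therefore preserves $\cB^M$ and defines on it a descent datum for the cyclic extension $K/C$. The datum is effective because $\cB^M$ is projective. The $C$-points of the resulting form are the horizontal flags.

Send a horizontal flag $gB_-$, where $g$ is a frame, to the class of $\y(g)$. By Proposition \ref{gallery} this is a well-defined map to classes of descendants. It is injective by \eqref{inv}, since $V_{\y(g)}$ depends only on the class.

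To prove surjectivity, let a tuple be in the class of $\y(g)$, and take an immediate descendant of it. After rescaling by $C^*$, the new polynomial solves \eqref{wr} for $\y(g)$ in $K$. By Lemma \ref{moves} we may assume that $z_i=0$ and that this solution is $\tilde y_i+cy_i$ with $c\in C$. So the descendant is in the class of $\y(g\phi_i(s))$ for some $s\in SL_2(\cS)$. Induction on the length of the chain finishes the proof.
\end{proof}

{\bf Example.} For $N<\infty$ and $M\ne1$ the equality $P_\y=\xi(\cQ_A)$ can fail. Take XXX in characteristic $p$ with $\g=sl_2$, $T_1=x^{p-1}$, $y_1=1$. Equation \eqref{wr} has no solution. So $P_\y$ is a point, while $\xi(\cQ_A)=\PP(\cS)$.

\subsection{Every Springer fiber is a population}

Let $q$ not be a root of unity. For $\g=sl_3$, $T_1=x$, $T_2=x^{-1}$, the population of $(1,1)$ consists of the tuples $(a+bx,1)$ and $(1,a+bx^{-1})$. It is a union of two lines, the subregular Springer fiber. This is a general phenomenon.

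\begin{theorem}\label{all}
Consider the XXZ case with $N=\infty$. For every unipotent $M\in G(k)$ there are non-zero $T_1,\dots,T_r\in\cR$ such that the population of $(1,\dots,1)$ is isomorphic to $\cB^M$.
\end{theorem}

\begin{proof}
The tuple $(1,\dots,1)$ is a Bethe tuple, and we may take $A=f_1(T_1)\cdots f_r(T_r)$. For any $T\in\cR^r$ the equation $\si(n)M=An$ has a unique solution such that $M\in U_-(k)$ and the coordinates of $n\in U_-(\cR)$ have no constant terms. This follows from \eqref{mult} by induction on height. Denote the solution by $M_T,n_T$. The map $T\mapsto M_T$ is a morphism $\cR_d^r\to U_-$. It is equivariant for the torus $H$, which acts on $U_-$ by conjugation and rescales the $T_i$.

It suffices to find $d$ and a point $T$, with all $T_i\ne0$, at which $M_T=1$ and the differential is surjective. Indeed, the image of the set where all $T_i\ne0$ then contains a neighborhood of $1$. Being $H$-invariant, it is all of $U_-$. Every unipotent element is conjugate to an element of $U_-$, so Theorem \ref{main}(iii) applies.

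Let all $T_i$ lie in $xk[x]$. Then $M_T=1$ and $n_T(qx)=A(x)n_T(x)$. Let $F_i\in\operatorname{Lie}U_-$ be the tangent vector of $f_i$. Differentiate the equation $M=\si(n)^{-1}An$ and take the constant term. The variation of $n$ contributes an element of the image of $\si-1$, which drops out. We find that the differential is
\[
\delta T\mapsto\sum_i\tau(\delta T_i\cdot\Xi_i),\qquad
\Xi_i(x)=\Ad\big(f_{i+1}(T_{i+1})\cdots f_r(T_r)\,n_T\big)^{-1}F_i .
\]
For large $d$ its image contains all coefficients, and hence all values, of the polynomials $\Xi_i$.

Let $\Gamma$ be the group generated by the subgroups $f_j(k)$. The vectors $\Ad(m)^{-1}F_i$, $m\in\Gamma$, span $\operatorname{Lie}U_-$ in any characteristic. To see this, let $\ga>0$ be a non-simple root. Choose $j$ such that $\ga-\al_j^\vee$ is a root, and let $\ga'=\ga-t\al_j^\vee$ be the end of the root string. In a Chevalley basis the coefficient of $c^t$ in $\Ad(f_j(c))F_{\ga'}$ is $\pm F_\ga$. So the claim follows by induction on height.

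Choose finitely many $m\in\Gamma$ which suffice to span. We have
\[
n_T(q^j)=A(q^{j-1})\cdots A(q)A(1)\,n_T(1).
\]
The values of non-zero polynomials $T_i\in xk[x]$ at finitely many points $q^j$ can be prescribed arbitrarily. So we can arrange that for each chosen $m$ there is $j$ with $n_T(q^j)=m\,n_T(1)$ and $T_1(q^j)=\dots=T_r(q^j)=0$. Then the values $\Xi_i(q^j)=\Ad(n_T(1))^{-1}\Ad(m)^{-1}F_i$ span $\operatorname{Lie}U_-$.
\end{proof}

\section{Semi-infinite Bruhat Cells}

\subsection{Populations and Iwahori orbits}
A weight $\mu$ is {\it $N$-regular} if $\langle\mu,\ga\rangle\notin N\Z$ for all $\ga$. Let $\hat\cO\subset\hat C$ be the ring of elements of non-positive degree. For $N$-regular $\mu$ let $I_\mu\subset G(\hat C)$ be generated by $H(\hat\cO)$ and by the elements
\[
x_\ga(c),\qquad c\in\hat C,\quad\deg c+\langle\mu,\ga\rangle<0,
\]
for all roots $\ga$. This is an Iwahori subgroup if $N<\infty$, and a Borel subgroup if $N=\infty$.

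By the Iwasawa decomposition, every collection of non-zero vectors $\psi_i\in L_i\otimes\hat C$ which defines a flag has the form
\begin{equation}\label{type}
\psi_i=u^{\beta_i}\,b\,\dot w\,v_i,\qquad b\in I_\mu,\quad w\in W,\quad\beta=\sum_i\beta_i\al_i,\quad\beta_i\in\Z .
\end{equation}
We say that $\psi$ has {\it type} $(w,\beta)$. The collections of a given type form a semi-infinite Bruhat cell. For $N=\infty$ this is the usual Bruhat decomposition, and $u^{\beta_i}$ and $N\beta$ are omitted here and below.

\begin{theorem}\label{cells}
Let $\y$ have trivial monodromy, and let $Y$ be as in Theorem \ref{trivial}(iii). Then $\mu=\mu(\y)$ is $N$-regular. There is $n_\infty\in U_-(\hat C)$ such that, for $\psi\in\cQ(\cS)$, the collection $n_\infty^{-1}\psi$ has type $(w,\beta)$ if and only if the tuple $\xi(Y\psi)$ has weight
\[
w^{-1}\mu-N\beta .
\]
\end{theorem}

\begin{proof}
Take $n_\infty$ from Lemma \ref{local}, applied to $Y$ with $m$ larger than all heights. Put $\hat Y=Yn_\infty$. For a non-zero $v\in L_i$ of weight $-\varpi_i+\lambda$ and $c\in\hat C$, define the degree of $cv$ as
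\[
\deg y_i+\deg c+\langle\mu,\lambda\rangle .
\]
Extend it to $L_i\otimes\hat C$ by taking the maximum over a weight basis. We have $\xi_i(\hat Yv)=y_i\,\xi_i(\bar Yn_\infty v)$, and the last factor is homogeneous of weight $\lambda$ in the coordinates of $\bar Yn_\infty$. By Lemma \ref{local}, the map $v\mapsto\xi_i(\hat Yv)$ does not increase the degree. In particular, $y_i^w=\xi_i(\hat Y\dot wv_i)$ has degree at most
\[
d_i(w)=\deg y_i+\langle\mu,\varpi_i-w\varpi_i\rangle .
\]
A tuple with degrees $d_i(w)$ has weight $w^{-1}\mu$.

We claim that $\deg y_i^w=d_i(w)$ for all $i$. This holds for $w=1$. Assume it for $w$, and pass to $ws_i$. Up to scalars only the $i$-th entry changes. By \eqref{qq} for $\hat Y\dot w$,
\[
\deg\Wr(y_i^w,y_i^{ws_i})=2d_i(w)+\langle w^{-1}\mu,\al_i^\vee\rangle-\epsilon=d_i(w)+d_i(ws_i)-\epsilon .
\]
On the other hand, $\Wr(f,g)=f\,\si f\cdot(\si-1)(g/f)$. So by \eqref{deg} the left side is at most $d_i(w)+\deg y_i^{ws_i}-\epsilon$, and equality requires that the two degrees differ modulo $N\Z$. This proves the claim for $ws_i$. It also shows that $d_i(ws_i)-d_i(w)=\langle\mu,w\al_i^\vee\rangle\notin N\Z$. Hence $\mu$ is $N$-regular.

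By the definition of $I_\mu$, an element $b\in I_\mu$ sends a weight vector to a non-zero scalar multiple of itself plus terms of smaller degree. So if $n_\infty^{-1}\psi$ has the form \eqref{type}, then $\deg\xi_i(Y\psi_i)=d_i(w)+N\beta_i$, and the weight is $w^{-1}\mu-N\beta$. Since $\mu$ is $N$-regular, this weight determines $(w,\beta)$.
\end{proof}

\begin{corollary}
Bethe tuples with trivial monodromy exist, for some $T_1,\dots,T_r$, if and only if $N\ge h_\g$.
\end{corollary}

\begin{proof}
An $N$-regular integral weight exists only if $N\ge h_\g$. Conversely, apply Theorem \ref{criterion} to the tuple $(1,\dots,1)$ with $T_i=x^{1-\epsilon}$.
\end{proof}

\subsection{The fundamental alcove}
We say that $\mu$ is in the {\it fundamental alcove} if $0<\langle\mu,\ga\rangle<N$ for all $\ga>0$. Then $I_\mu$ is the preimage of $B_-$ in $G(\hat\cO)$. So $\psi$ has type $(w,\beta)$ exactly when $\deg_u\psi_i=\beta_i$ and the leading coefficients of the $\psi_i$ form a point of $B_-wB_-/B_-$.

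For $\beta_1,\dots,\beta_r\ge0$ the {\it zastava space} $\cZ^\beta\subset\cQ(k[u])$ consists of the quasi-maps with $\psi_i=u^{\beta_i}v_i+{}$lower terms. It is an irreducible variety of dimension $2|\beta|=2\sum_i\beta_i$, and its primitive points are dense in it. See \cite{FM}, and \cite[Section 1.2]{BG} for density in arbitrary characteristic.

\begin{corollary}\label{alcove}
Let $\y$ be a Bethe tuple of the XXX equations in characteristic $p$, with $\mu$ in the fundamental alcove. Then $P_\y\cong\cQ(k[u])$. The weights of its tuples are exactly the weights $w^{-1}\mu-p\beta$ with $w\in W$ and all $\beta_i\ge0$. The tuples of such a weight form a variety
\[
P_{w,\beta}\cong\mathbb A^{l(w)}\times\cZ^\beta
\]
of dimension $l(w)+2|\beta|$, in which the Bethe tuples are open and dense.
\end{corollary}

\begin{proof}
The monodromy is trivial by Theorem \ref{criterion}. Since $\hat C=\cS+\hat\cO$, induction on height gives $U_-(\hat C)=U_-(\cS)U_-(\hat\cO)$. Changing $Y$ within $YU_-(\cS)$, we may assume that $n_\infty\in U_-(\hat\cO)\subset I_\mu$. By Theorem \ref{cells}, $P_{w,\beta}$ is then the variety of quasi-maps of type $(w,\beta)$. The map $G\to\cB$ has a section over a Bruhat cell, and this gives the product decomposition.

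Genericity is an open condition on tuples of fixed degrees. By Lemma \ref{generic}(i) it remains to find one Bethe tuple in $P_{w,\beta}$. We use induction on the sum of the degrees. Put $\mu'=w^{-1}\mu-p\beta$.

Let $\mu'$ be dominant. As $\mu-\mu'$ is a sum of positive roots, either $\mu'=\mu$ or $\mu'$ is shorter than $\mu$. A point of the fundamental alcove has the least length in its orbit under the affine Weyl group. So $\mu'=\mu$, and $\y$ is the required tuple.

Otherwise $\langle\mu',\al_i^\vee\rangle<0$ for some $i$. Take a tuple $\y'\in P_{w,\beta}$ given by a primitive quasi-map, so that $\y'=\y(Yg)$ with $g\in G(\cS)$. Put $d=\deg y_i'$. By the Euclidean algorithm the module $\cS y_i'+\cS\tilde y_i'$ has a basis with degrees $d_1<d_2$ distinct modulo $p$. By \eqref{deg} and \eqref{qq},
\[
d_1+d_2=\deg Q_i+1<2d .
\]
An element of the module with coprime coordinates has degree $d_1$, or has degree at least $d_2$ and congruent to $d_1$ or $d_2$. The second alternative holds for $d$.

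Replacing $y_i'$ by the first basis element, we get a point of $P_\y$ of smaller total degree. By induction there is a Bethe tuple $\y''\in P_\y$ with the same degrees as this point. Consider the corresponding module for $\y''$. Its two basis degrees have the sum $d_1+d_2$, and $y_i''$ has coprime coordinates and degree $d_1<(d_1+d_2)/2$. So these degrees are again $d_1,d_2$.

The elements of degree at most $d$ in this module form a vector space containing $y_i''$. A general one has degree $d$, has coprime coordinates, and is coprime to $Q_i\cdot\si^{-1}Q_i$, since $y_i''$ is. By Lemma \ref{generic}(ii) it gives a Bethe tuple in $P_{w,\beta}$.
\end{proof}

\begin{corollary}\label{richardson}
Let $\y$ be a Bethe tuple of the XXZ equations, with $\mu$ and $\mu_0=\mu_0(\y)$ in the fundamental alcove. There is an isomorphism $\cQ(\cS)\to P_\y$ with the following property. The image of $\psi$ has weight $w^{-1}\mu-N\beta$ and weight at zero $w'^{-1}\mu_0-N\beta'$ if and only if the highest and lowest terms of $\psi_i$ have degrees $\beta_i$ and $\beta_i'$ in $u$, and their coefficients form points of $B_-wB_-/B_-$ and $B_+w'B_-/B_-$, respectively.

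In particular, for $N=\infty$ the tuples with given weights at $\infty$ and $0$ form an intersection of opposite Bruhat cells.
\end{corollary}

\begin{proof}
The monodromy is trivial by Theorem \ref{criterion}. Apply Theorem \ref{cells} at $\infty$ and, after the substitution $x\mapsto x^{-1}$, at $0$. We get elements $n_\infty$ and $n_0$. Let $N<\infty$. The Iwahori subgroup at $0$ is the preimage of $B_+$ in $G(k[[u]])$. The space $k((u))\oplus k((u^{-1}))$ is the sum of the diagonally embedded $\cS$ and $uk[[u]]\oplus k[[u^{-1}]]$. By induction on height we can change $Y$ within $YU_-(\cS)$ so that the coordinates of $n_0$ lie in $uk[[u]]$ and those of $n_\infty$ lie in $k[[u^{-1}]]$. Then both elements lie in their Iwahori subgroups and do not affect the types. For $N=\infty$ we make $n_0=1$, and $n_\infty\in B_-$ automatically.
\end{proof}

\subsection{Connected components of the set of solutions}
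Fix a weight, and in the XXZ case also a weight at zero. The Bethe tuples with these weights form a locally closed subvariety $\cM\subset\PP(\cR)^r$.

We say that $T_1,\dots,T_r$ {\it have gaps} if every $\si$-orbit in $X$ contains a point $a$ such that no $T_i$ vanishes at $a,\si a,\dots,\si^{h_\g-1}a$. This always holds for $N=\infty$. It also holds if $T_1\cdots T_r$ has fewer than $N/h_\g$ zeros on each orbit.

\begin{theorem}\label{components}
The Miura d-opers of the points of a connected component of $\cM$ are gauge equivalent. If $T_1,\dots,T_r$ have gaps, then every connected component of $\cM$ which meets $\xi(\cQ_A)$ is contained in $\xi(\cQ_A)$.
\end{theorem}

\begin{corollary}
If $N=\infty$, every connected component of $\cM$ lies in one population. In Corollary \ref{alcove}, if $T_1,\dots,T_r$ have gaps, then the Bethe tuples of $P_{w,\beta}$ form a connected component of $\cM$, of dimension $l(w)+2|\beta|$. \hfill$\square$
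\end{corollary}

\begin{proof}[Proof of Theorem \ref{components}]
For a d-oper $A'$ put $\operatorname{can}(A')=\si(\nu[A'])\,A'\,\nu[A']^{-1}$. By Lemma \ref{gauge} this is a complete invariant of the gauge class. For $\y'\in\cM$ we can compute $\operatorname{can}(V_{\y'})$ from a polynomial form. By Theorem \ref{poles}(i), its poles lie in a finite set $\Sigma\subset\PP^1$ depending only on the $T_i$.

Let $E$ be a smooth connected projective curve, and let an open subset of $E$ be mapped to $\cM$. A matrix entry $f$ of $\operatorname{can}(V_{\y'})$ is a rational function on $E\times\PP^1$. It is a Laurent polynomial in shifts of the $\eta_i$ and $T_i$. The shift preserves each divisor $\{e\}\times\PP^1$, so $\eta_i=\si y_i'/y_i'$ has neither a zero nor a pole along it. Hence $f$ has no pole along such a divisor. On a general divisor $\{e\}\times\PP^1$ the poles of $f$ lie in $\Sigma$. So the polar divisor of $f$ is supported on $E\times\Sigma$.

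For $a\notin\Sigma$ the function $f(\,\cdot\,,a)$ is regular on $E$, and hence constant. Any two points of a connected variety are joined by a chain of curves. This proves the first claim.

Let a component meet $\xi(\cQ_A)$, let $\y'$ be any point of it, and let $A'$ be a polynomial form of $V_{\y'}$. By the first claim and Corollary \ref{inverse}, we have $A'=\si(n)^{-1}An$ with $n=\nu[A]^{-1}\nu[A']$. By the gap condition and Theorem \ref{poles}(i), $n$ is regular at some point of each orbit in $X$. The equation $\si(n)=AnA'^{-1}$ shows that $n$ is regular at $a$ if and only if it is regular at $\si a$. So $n\in U_+(\cR)$, and $\y'\in\xi(\cQ_{A'})=\xi(\cQ_A)$.
\end{proof}

{\bf Example.} The second claim fails without a condition on the $T_i$. Take XXX with $\g=sl_3$, $p=3$, $h=1$, $T_1=x$, $T_2=x+1$. For every $t\ne0,1$ the pair $(x-t,x+t)$ is a Bethe tuple of weight $\rho$. By Corollary \ref{alcove} it is the only tuple of that weight in its population. So this connected curve of solutions meets infinitely many populations.

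\end{document}
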